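\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\m{\mathfrak m}\def\n{\mathfrak n}\def\p{\mathfrak p}\def\tf{\mathfrak t}
\def\af{\mathfrak a}\def\bfr{\mathfrak b}\def\cf{\mathfrak c}\def\df{\mathfrak d}
\def\ef{\mathfrak e}\def\ff{\mathfrak f}\def\gf{\mathfrak g}\def\hf{\mathfrak h}
\def\jf{\mathfrak j}\def\qf{\mathfrak q}\def\Ff{\mathfrak F}
\def\cO{\mathcal O}\def\bO{\overline{\mathcal O}}\def\cJ{\mathcal J}
\def\Q{\mathbb Q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
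\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Plurigenera under small perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a complete local ring containing $\Q$ and let $I$ be an ideal such that $R/I$ is normal. We compare the resolutions of singularities of $R/I$ and $R/J$ when $J\equiv I\bmod\m^N$ for large $N$, assuming only that the two rings have the same dimension. We prove an $\m$-adic counterpart of the Siu--Kawamata extension theorem for pluricanonical forms. It follows that if $R/I$ has rational, canonical or terminal singularities, isolated or not, then so does $R/J$, and that any given finite local plurigenus is preserved. If $R/I$ is Gorenstein and is canonical away from the closed point, then a single $N$ preserves all the plurigenera.
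\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring and let $I$ be an ideal of $R$. A \emph{perturbation of $I$ of order $N$} is an ideal $J$ with $J\equiv I\bmod \m^N$, that is, with $J+\m^N=I+\m^N$. Perturbations appear whenever the equations of a singularity are known only up to finite order, for example when power series are replaced by algebraic ones. The basic problem is to decide how much of the singularity of $R/I$ survives in $R/J$ when $N$ is large.

For isolated singularities, and under suitable hypotheses on $J$, the two rings have isomorphic completions \cite{Samuel,CS}. For non-isolated singularities this fails even for hypersurfaces \cite{GP}, and one has to study one property at a time. Perturbations of filter-regular sequences preserve the Hilbert function \cite{ST,MQS,QT}. Duarte showed that perturbations with the same Hilbert function preserve Betti numbers \cite{Duarte1}, as well as depth, the Buchsbaum property and the finite length local cohomology modules in an initial range of degrees \cite{Duarte2}. For filter-regular sequences, V.~D.~Trung \cite{Trung} has recently extended the last result to a single local cohomology module. Normality is treated in \cite{NNQ} for complete intersections in characteristic zero. In positive characteristic, De Stefani and Smirnov \cite{DS} proved that F-rationality is stable under perturbations of a regular sequence.

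In characteristic zero, the finer invariants of a singularity are defined by means of a resolution. Their behaviour in flat families is the subject of several central theorems. Elkik \cite{Elkik} proved that rational singularities deform. Kawamata \cite{Kawamata} and Nakayama \cite{Nakayama} did the same for canonical and terminal singularities, following Siu's work on the invariance of plurigenera \cite{Siu}; see \cite[Chapter 9]{Ishii} for a survey. This suggests the following question.

\begin{question}\label{question}
Are rational, canonical and terminal singularities stable under small perturbations? Are the geometric genus and the higher plurigenera preserved?
\end{question}

The deformation theorems do not answer it. A perturbation of an arbitrary ideal does not come with a flat family joining it to that ideal. Even for hypersurfaces, the family $f+t\epsilon$ gives information for general $t$, not for $t=1$. Moreover, a resolution of $R/J$ may bear no resemblance to one of $R/I$, since a perturbation can smooth an entire component of the singular locus away from the closed point. In fact, for a large class of properties, stability implies deformation \cite[Theorem 2.4]{DS}.

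The closest results known to us concern a fixed ambient space. They are the $\m$-adic semicontinuity of log canonical thresholds \cite{dFEM}, Kawakita's work on minimal log discrepancies \cite{Kawakita}, and the $\m$-adic continuity of minimal exponents \cite{MP}. The last of these gives the stability of rational singularities for hypersurfaces.

We answer Question \ref{question} for arbitrary ideals. In the three theorems below, $(R,\m)$ is a complete Noetherian local ring containing $\Q$.

\begin{TheoremA}[Theorem \ref{stability}]
Suppose that $R/I$ has rational (respectively canonical, terminal) singularities. Then there is an integer $N$ such that $R/J$ has rational (respectively canonical, terminal) singularities whenever $J\equiv I\bmod\m^N$ and $\dim R/J=\dim R/I$.
\end{TheoremA}

Thus membership in each of these classes is certified by a finite jet and the dimension (Remark \ref{intrinsic}). We do not assume that $R/J$ is reduced or $\Q$-Gorenstein, or that it has the Hilbert function of $R/I$. All of this is proved along the way. The statement is false for log terminal singularities (Example \ref{klt}).

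Theorem A comes from a comparison that holds for every normal singularity. If $A$ is normal and $\pi\colon Y\to\Spec A$ is a resolution, put
\[
Q_r(A)=\omega_A^{[r]}\big/H^0(Y,\omega_Y^{\otimes r}),\qquad r\ge1.
\]
The length $\gamma_r(A)$ of this module is Kn\"oller's $r$-th plurigenus \cite{Knoller}, and $\gamma_1(A)$ is the geometric genus.

\begin{TheoremB}[Theorems \ref{semicontinuity} and \ref{isomorphism}]
Suppose that $R/I$ is normal, and fix $r\ge1$. There is an integer $N$ such that the following hold whenever $J\equiv I\bmod\m^N$ and $\dim R/J=\dim R/I$.
\begin{itemize}
\item[(i)] $R/J$ is normal and has the same Hilbert function as $R/I$.
\item[(ii)] $\dim Q_r(R/J)\le\dim Q_r(R/I)$.
\item[(iii)] If $Q_r(R/I)$ has finite length, then $Q_r(R/J)\cong Q_r(R/I)$.
\end{itemize}
\end{TheoremB}

Part (iii) is a birational counterpart of \cite[Theorem A]{Duarte2}. Combining the two, we find that all the modules $R^i\pi_*\cO_Y$ with $i>0$ are preserved when $R/I$ is rational on its punctured spectrum (Corollary \ref{higher}). Our last result treats infinitely many values of $r$ at once.

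\begin{TheoremC}[Theorem \ref{all}]
Suppose that $R/I$ is normal, that $\omega_{R/I}^{[q]}$ is free, and that $R/I$ is canonical on its punctured spectrum. There is an integer $N$ such that, whenever $J\equiv I\bmod\m^N$ and $\dim R/J=\dim R/I$, the ring $R/J$ has the same properties and
\[
\gamma_r(R/J)=\gamma_r(R/I)\quad\text{for every multiple $r$ of $q$.}
\]
\end{TheoremC}

We project $R/I$ and $R/J$ birationally onto two nearby hypersurfaces. The main step is to show that every pluricanonical form that is regular on a resolution of the first is close to one that is regular on a resolution of the second (Theorem \ref{extension}). Its proof follows P\u aun's version \cite{Paun} of Siu's induction. The Ohsawa--Takegoshi theorem, which needs a family, is replaced by a semicontinuity property of multiplier modules (Proposition \ref{multiplier}). This gives a lower bound for $H^0(Y,\omega_Y^{\otimes r})$. An upper bound for $\omega^{[r]}$ comes from Eisenbud's method for perturbing complexes \cite{Eisenbud}. Our arguments do not give an explicit value of $N$.

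\section{Preliminaries}

Throughout, $\Bbbk$ is a field of characteristic zero and $T=\Bbbk[[x_1,\dots,x_d]]$, with maximal ideal $\tf$ and fraction field $K$. We put $P=T[y]$ and $\p=\tf P+(y)$. Length is denoted by $\ell$.

\subsection{Initial modules and limits:}
The $\tf$-adic order is a valuation on $K$. The order of a vector or a matrix is the least order of an entry, and convergence in $K^n$ refers to this order. For a submodule $M\subseteq T^n$, the \emph{initial module} $M^*\subseteq\Bbbk[x]^n$ is spanned by the lowest degree homogeneous parts of the elements of $M$.

If $M\subseteq M'$, then $M'^*/M^*$ is the graded module of $M'/M$ for a good filtration. It therefore has the same dimension and the same length as $M'/M$. In particular, $M^*=M'^*$ forces $M=M'$.

We say that $M\subseteq K^n$ \emph{lifts} to a sequence of subsets $M_\nu\subseteq K^n$ if every $u\in M$ is a limit of elements $u_\nu\in M_\nu$. For $T$-modules it suffices to check this on generators. We say that a sequence of submodules $M_\nu\subseteq T^n$ is \emph{controlled} by $M\subseteq T^n$ if there are integers $n_\nu\to\infty$ such that, for every $u\in M_\nu$, some $u_0\in M$ satisfies
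\[
\ord(u-u_0)\ge\ord(u)+n_\nu .
\]
The next lemma is a form of the arguments in \cite{Eisenbud} and \cite{Duarte1}.

\begin{lemma}\label{sandwich}
\begin{itemize}
\item[(i)] If maps $\alpha_\nu\colon T^n\to T^m$ converge to $\alpha$, then $\ker\alpha_\nu$ is controlled by $\ker\alpha$.
\item[(ii)] Let $M_\nu\subseteq M'_\nu$ and $M,M'$ be submodules of $T^n$. If $M$ lifts to $M_\nu$ and $M'_\nu$ is controlled by $M'$, then for $\nu\gg0$
\[
M^*\subseteq M_\nu^*\subseteq (M'_\nu)^*\subseteq M'^* .
\]
If moreover $M=M'$, then $M_\nu=M'_\nu$ for $\nu\gg0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By the Artin--Rees lemma there is $s$ such that $\alpha(T^n)\cap\tf^jT^m\subseteq\alpha(\tf^{j-s}T^n)$ for all $j\ge s$. If $\alpha_\nu(u)=0$, then $\alpha(u)=(\alpha-\alpha_\nu)(u)$. For $\nu\gg0$ this equals $\alpha(z)$ for some $z$ of order at least $\ord(u)+\ord(\alpha-\alpha_\nu)-s$. Take $u_0=u-z$.

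(ii) Choose finitely many elements of $M$ whose initial forms generate $M^*$. Their approximations in $M_\nu$ have the same initial forms for $\nu\gg0$, which gives the first inclusion. The third holds as soon as $n_\nu\ge1$. If $M=M'$, all four initial modules agree.
\end{proof}

\subsection{Divisors and multiplier ideals:}
All our schemes are of finite type over a complete local ring containing $\Q$, so projective log resolutions exist \cite{Hironaka}. We use the relative Kawamata--Viehweg and Grauert--Riemenschneider vanishing theorems, which hold in this generality by \cite{Murayama}.

Let $\Lambda$ be $T$ or $P$. Call a discrete valuation ring $V\supseteq\Lambda$ \emph{divisorial} if it is essentially of finite type over $\Lambda$ and $\Frac V$ is finite over $\Frac\Lambda$. Put $k(V/\Lambda)=\ell(\Omega_{V/\Lambda})$, which is the order of the Jacobian. We use the same notation over any regular model in place of $\Spec\Lambda$.

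We need two standard facts (see \cite[Chapter 2]{Kollar}). First, Jacobians multiply in towers of generically finite dominant maps of regular schemes. Second, let $V_0$ be the restriction of $V$ to an intermediate field of the finite extension $\Frac V/\Frac\Lambda$. Then $V$ is divisorial if and only if $V_0$ is, and in that case
\begin{equation}\label{hurwitz}
k(V/\Lambda)+1=e(V/V_0)\,\bigl(k(V_0/\Lambda)+1\bigr),
\end{equation}
where $e(V/V_0)$ is the ramification index.

Let $\cf_i\subseteq P$ be nonzero ideals and let $t_i\ge0$ be rational numbers. Take a log resolution $Z\to\Spec P$ with $\cf_i\cO_Z=\cO_Z(-D_i)$. The multiplier ideal $\cJ(\prod\cf_i^{t_i})$ is the module of global sections of
\begin{equation}\label{sheaf}
\cO_Z\bigl(K_{Z/P}-\lfloor\textstyle\sum t_iD_i\rfloor\bigr).
\end{equation}
It does not change if the $t_i$ are increased slightly. By the vanishing theorem, $H^1$ of the sheaf \eqref{sheaf} is zero. An element $u$ of the multiplier ideal satisfies
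\begin{equation}\label{valuative}
w(u)+k(V/P)+1>\textstyle\sum t_i\,w(\cf_i)
\end{equation}
for every divisorial $V$ with normalized valuation $w$. This is the usual valuative description when $\Frac V=\Frac P$, and \eqref{hurwitz} gives the general case. Applying it to the blowup of $\p$ shows that $\cJ(\p^{t})\subseteq\p^{\lfloor t\rfloor-d}$.

The following lemma is a special case of Musta\c t\u a's summation theorem \cite{Mustata}. We include a proof because $P$ is not of finite type over a field.

\begin{lemma}\label{summation}
For nonzero ideals $\cf_1,\cf_2\subseteq P$ and rational numbers $s,t\ge0$,
\[
\cJ((\cf_1+\cf_2)^{s+t})\subseteq\cJ(\cf_1^s)+\cJ(\cf_2^t).
\]
\end{lemma}
\begin{proof}
Take a log resolution $Z$ on which $\cf_1$, $\cf_2$ and $\cf_1+\cf_2$ define divisors $D_1$, $D_2$ and $D$. The open sets $U_i=Z\setminus\operatorname{Supp}(D_i-D)$ cover $Z$. Put $\mathcal F=\cO_Z(K_{Z/P}-\lfloor sD_1+tD_2\rfloor)$, and let $u\in\cJ((\cf_1+\cf_2)^{s+t})$.

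On $U_1\cap U_2$ we have $D_1=D_2=D$, so $u\in\mathcal F(U_1\cap U_2)$. Since $H^1(Z,\mathcal F)=0$, the Mayer--Vietoris sequence gives $u=u_1+u_2$ with $u_i\in\mathcal F(U_i)$. The rational function $u_2$ is a section of $\cO_Z(K_{Z/P}-\lfloor sD_1\rfloor)$ on $U_2$. It is also one on $U_1$, because both $u$ and $u_1$ are. Hence $u_2\in\cJ(\cf_1^s)$, and by symmetry $u_1\in\cJ(\cf_2^t)$.
\end{proof}

\subsection{Pluricanonical forms:}
Let $A$ be a complete normal local domain containing $\Q$, and let $\pi\colon Y\to\Spec A$ be a projective resolution. We write $\omega_A^{[r]}$ for the reflexive hull of $\omega_A^{\otimes r}$. The module $Q_r(A)$ does not depend on $Y$.

The ring $A$ has \emph{rational} singularities if $R^i\pi_*\cO_Y=0$ for $i>0$. By Kempf's criterion, this holds if and only if $A$ is Cohen--Macaulay and $Q_1(A)=0$. The ring is \emph{canonical} if $\omega_A^{[r]}$ is free and $Q_r(A)=0$ for some $r$. It is \emph{terminal} if in addition a generator of $\omega_A^{[r]}$ vanishes along every exceptional divisor over $A$.

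We will compute these modules on a hypersurface. Let $F\in P$ be an irreducible distinguished polynomial of degree $e$, so that $F$ is monic and $F\equiv y^e\bmod\tf$. Write $F'=\partial F/\partial y$. Let $\cO_F=P/(F)$, with normalization $\bO_F$ and fraction field $L_F$. The basis $1,y,\dots,y^{e-1}$ identifies $\cO_F$ with $T^e$ and $L_F$ with $K^e$.

A \emph{divisor over $\cO_F$} is a prime divisor $E$ on some resolution. Equivalently, it is a divisorial valuation ring $\cO_E$ over $T$ with fraction field $L_F$. Let $v_E$ be its valuation, and put
\[
k_E=k(\cO_E/T),\qquad \kappa_E=v_E(F')-k_E .
\]
The trace of $L_F/K$ is a rational section $dx$ of the canonical sheaf, of order $k_E$ along $E$. Thus the $r$-canonical form $u\,(dx/F')^{\otimes r}$ has order $v_E(u)-r\kappa_E$. For a nonzero ideal $\af\subseteq\bO_F$ and a rational number $t\ge0$, define
\begin{align*}
C_r(F)&=\{u\in L_F: v_E(u)\ge r\kappa_E\text{ for all height one primes $E$ of }\bO_F\},\\
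W_r(F,\af)&=\{u\in L_F: v_E(u)\ge r\kappa_E+v_E(\af)\text{ for all }E\},\\
\cJ_F(\af^t)&=\{u\in L_F: v_E(u)>\kappa_E+t\,v_E(\af)-1\text{ for all }E\}.
\end{align*}
The last of these is the multiplier module of $\af^t$. We write $W_r(F)$ when $\af$ is the unit ideal. Then
\[
Q_r(\bO_F)\cong C_r(F)/W_r(F).
\]

By Euler's formula, the trace dual of $\cO_F$ is $(F')^{-1}\cO_F$. It follows that $C_1(F)$ is the conductor of $\bO_F$ into $\cO_F$, and that it contains $F'$. Hence, for $r\ge1$, the three modules above are ideals of $\bO_F$ contained in $\cO_F=T^e$. We also have
\begin{equation}\label{normalization}
\bO_F=\{\varphi\in L_F:\varphi\,W_1(F)\subseteq\cO_F\}.
\end{equation}
Indeed, if the $\bO_F$-module $\varphi W_1(F)$ lies in $\cO_F$, then it lies in $C_1(F)$. Since $W_1(F)$ and $C_1(F)$ agree at the height one primes of $\bO_F$, this forces $\varphi\in\bO_F$.

For a resolution $Y$, put $\kappa_Y=\sum_{E\subset Y}\kappa_EE$. Multiplicativity of Jacobians gives, for every divisor $E$ over $\cO_F$,
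\begin{equation}\label{discrepancy}
v_E(\kappa_Y)-\kappa_E=k(\cO_E/Y)\ge0 .
\end{equation}
So if $\af\cO_Y$ is invertible, the conditions defining $W_r(F,\af)$ need only be checked on $Y$.

\section{Pluricanonical forms under small perturbations}\label{forms}

In this section we fix $F$ as above, together with irreducible distinguished polynomials $G_\nu$ of degree $e$ whose coefficients converge to those of $F$. All the fields $L_{G_\nu}$ and $L_F$ are identified with $K^e$. Their multiplication tables converge. Hence products of convergent sequences converge to the product in $L_F$, and so do quotients when the limiting denominator is nonzero.

The adjoint ideal of a hypersurface \cite[Section 9.3.E]{Lazarsfeld} involves its equation with exponent exactly one, and this exponent cannot be increased. Our first lemma expresses multiplier modules through ordinary multiplier ideals, whose exponents can be increased. The ideal $\bfr$ is suggested by Newton's lemma.

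\begin{lemma}\label{adjoint}
Let $G\in P$ be an irreducible distinguished polynomial, and let $\af\subseteq P$ be an ideal not contained in $(G)$. Put $\bfr=(G)+(G')^2\af$. Then, for every rational $t\ge0$, the image of $\cJ(\bfr\,\af^t)$ in $\cO_G$ is $\cJ_G((\af\bO_G)^t)$.
\end{lemma}
\begin{proof}
Let $\mu\colon Z\to\Spec P$ be a log resolution of $G$, $\af$ and $\bfr$. Let $X=\dv(G)$, let $Y\subset Z$ be its strict transform, and let $D$ be the divisor of $\af$. By adjunction, $K_{Z/P}+Y-\mu^*X$ restricts to $-\kappa_Y$ on $Y$. With $\Delta=K_{Z/P}-\mu^*X-\lfloor tD\rfloor$, we obtain an exact sequence
\[
0\to\cO_Z(\Delta)\to\cO_Z(\Delta+Y)\to\cO_Y(-\kappa_Y-\lfloor tD|_Y\rfloor)\to0 .
\]
The first sheaf has the form \eqref{sheaf}, so its $H^1$ vanishes. An element of $\cJ_G((\af\bO_G)^t)$ is a section of the third sheaf, and therefore comes from a section of the second. The divisor of $\bfr$ is at most $\mu^*X$ and does not contain $Y$, so it is at most $\mu^*X-Y$. Hence this section lies in $\cJ(\bfr\,\af^t)$.

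Conversely, let $u\in\cJ(\bfr\,\af^t)$ and let $E$ be a divisor over $\cO_G$. Write $v=v_E$, let $\tau$ be a uniformizer, and let $\eta\in\cO_E$ be the image of $y$. For $h\in P$ we write $v(h)$ for $v(h(\eta))$. We must show that $v(u)>\kappa_E+t\,v(\af)-1$. Put
\[
\lambda=v(G')+v(\af).
\]
If $\lambda=0$, the right-hand side is $-k_E-1$ and there is nothing to prove.

Otherwise put $z=(y-\eta)/\tau^\lambda$ in $L_G(y)$, and let $V=\cO_E[z]_{(\tau)}$. This ring is divisorial over $P$. The tower $P\to\cO_E[y]\to\cO_E[z]$ shows that $k(V/P)=k_E+\lambda$. The valuation of $V$ is
\[
w\Bigl(\sum h_i(y-\eta)^i\Bigr)=\min_i\,\bigl(v(h_i)+i\lambda\bigr).
\]
Thus $\min(v(h),\lambda)\le w(h)\le v(h)$ for $h\in P$. It follows that $w(\af)=v(\af)$ and $w(G')=v(G')$. Since $G(\eta)=0$, we also have $w(G)\ge\min(v(G')+\lambda,2\lambda)=v(G')+\lambda$. Therefore $w(\bfr)\ge v(G')+\lambda$, and \eqref{valuative} gives
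\[
v(u)+k_E+\lambda+1>v(G')+\lambda+t\,v(\af).
\]
This is the required inequality.
\end{proof}

\begin{proposition}\label{multiplier}
Suppose that a nonzero ideal $\af\subseteq\bO_F$ lifts to ideals $\af_\nu\subseteq\bO_{G_\nu}$. Then $\cJ_F(\af^t)$ lifts to $\cJ_{G_\nu}(\af_\nu^t)$ for every rational $t\ge0$.
\end{proposition}
\begin{proof}
Write $t=p/q$. Multiplying $\af$ by $(F')^q$ multiplies $\cJ_F(\af^t)$ by $(F')^p$, and likewise for $G_\nu$. Since $G_\nu'\to F'\neq0$, we may assume that $\af\subseteq\cO_F$ and $\af_\nu\subseteq\cO_{G_\nu}$.

Use the same letters for the preimages of these ideals in $P$. Form $\bfr$ and $\bfr_\nu$ as in Lemma \ref{adjoint}, and put $\cf=\bfr^q\af^p$ and $\cf_\nu=\bfr_\nu^q\af_\nu^p$. Choose a rational $\epsilon>0$ with $\cJ(\cf^{1/q})=\cJ(\cf^{1/q+\epsilon})$. For each $n$ we have $\cf\subseteq\cf_\nu+\p^n$ when $\nu\gg0$. Then Lemma \ref{summation} gives
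\[
\cJ(\cf^{1/q})\subseteq\cJ((\cf_\nu+\p^n)^{1/q+\epsilon})\subseteq\cJ(\cf_\nu^{1/q})+\p^{\lfloor n\epsilon\rfloor-d}.
\]
Note that $\epsilon$ does not depend on $n$ or $\nu$. So each $u\in\cJ(\cf^{1/q})$ is a $\p$-adic limit of elements $u_\nu\in\cJ(\cf_\nu^{1/q})$.

We have $\p^{ej}\subseteq(G_\nu)+\tf^jP$ for all $j$. Hence the image of $u_\nu$ in $\cO_{G_\nu}=T^e$ converges to the image of $u$ in $\cO_F$. Now apply Lemma \ref{adjoint} to $F$ and to each $G_\nu$.
\end{proof}

We can now prove the extension theorem.

\begin{theorem}\label{extension}
Suppose that a nonzero ideal $\af\subseteq\bO_F$ lifts to ideals $\af_\nu\subseteq\bO_{G_\nu}$. Then $W_r(F,\af)$ lifts to $W_r(G_\nu,\af_\nu)$ for every $r\ge1$.
\end{theorem}
\begin{proof}
Let $0\ne u\in W_r(F,\af)$. Choose a projective resolution $Y$ of $\bO_F$ on which $\af$ is invertible. On $Y$ the divisor of $u$ is at least $r\kappa_Y$ plus the divisor of $\af$. Pulling back, we get
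\begin{equation}\label{order}
v_E(u)\ge r\,v_E(\kappa_Y)+v_E(\af)\quad\text{for every divisor $E$ over $\cO_F$.}
\end{equation}

Choose a divisor $D$ on $Y$ such that $\cO_Y(-D-p\kappa_Y)$ is globally generated for $0\le p<r$. Let $\bfr_p\subseteq L_F$ be its module of sections. After adding to $D$ the divisor of a nonzero element of $T$, we may assume that each $\bfr_p$ lies in $\cO_F$. For every $E$ we have $v_E(\bfr_p)=v_E(D)+p\,v_E(\kappa_Y)$. For $n=jr+p$ with $0\le p<r$, put
\[
\ff_n=u^j\bfr_p,\qquad \gf_{n,\nu}=W_n(G_\nu,\af_\nu^j).
\]
In particular $\gf_{0,\nu}=\bO_{G_\nu}$.

\medskip
\emph{Claim:} $\ff_n$ lifts to $\gf_{n,\nu}$ for every $n\ge0$.

\smallskip
For $n=0$ this holds because $\bfr_0\subseteq T^e$. Assume it for $n=jr+p$. Put $i=1$ if $p=r-1$, and $i=0$ otherwise. If $p<r-1$, then $v_E(\ff_{n+1})-v_E(\ff_n)=v_E(\kappa_Y)$. If $p=r-1$, this difference is $v_E(u)-(r-1)v_E(\kappa_Y)$. In both cases, \eqref{order} and \eqref{discrepancy} give
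\[
v_E(\ff_{n+1})\ge\kappa_E+v_E(\af^i\ff_n).
\]
Thus $\ff_{n+1}\subseteq\cJ_F(\af^i\ff_n)$, where the exponent is $t=1$.

By induction, $\af^i\ff_n$ lifts to $\af_\nu^i\gf_{n,\nu}$. By Proposition \ref{multiplier}, $\ff_{n+1}$ therefore lifts to $\cJ_{G_\nu}(\af_\nu^i\gf_{n,\nu})$. Along any divisor $E$ over $\cO_{G_\nu}$, an element of the latter module has value greater than
\[
\kappa_E+i\,v_E(\af_\nu)+n\kappa_E+j\,v_E(\af_\nu)-1 .
\]
Values are integers, so the element lies in $\gf_{n+1,\nu}$. This proves the claim.

\medskip
It remains to remove the auxiliary factor $\bfr_0$. Fix $0\ne c\in\bfr_0$. The log canonical threshold of $\dv(c)$ on the regular scheme $Y$ is positive. So there is $j\ge1$ such that $v_E(c)<j\,(k(\cO_E/Y)+1)$ for all $E$. Put
\[
t=\frac1{jr},\qquad\hf=(u^jc)^{r-1}\af^j,\qquad\hf_\nu=\gf_{jr,\nu}^{\,r-1}\,\af_\nu^j .
\]
By the claim, $\hf$ lifts to $\hf_\nu$. By \eqref{order} and \eqref{discrepancy},
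\begin{align*}
v_E(u)-\kappa_E+1-t\,v_E(\hf)
&=\frac{v_E(u)-v_E(\af)}{r}-\kappa_E+1-\frac{r-1}{jr}\,v_E(c)\\
&\ge k(\cO_E/Y)+1-\frac{v_E(c)}{j}>0 .
\end{align*}
Hence $u\in\cJ_F(\hf^t)$. By Proposition \ref{multiplier}, $u$ is a limit of elements $u_\nu\in\cJ_{G_\nu}(\hf_\nu^t)$. For every divisor $E$ over $\cO_{G_\nu}$,
\begin{align*}
v_E(u_\nu)&>\kappa_E+\frac{r-1}{jr}\bigl(jr\kappa_E+j\,v_E(\af_\nu)\bigr)+\frac{v_E(\af_\nu)}r-1\\
&=r\kappa_E+v_E(\af_\nu)-1 .
\end{align*}
Therefore $u_\nu\in W_r(G_\nu,\af_\nu)$.
\end{proof}

The last two lemmas of this section give bounds in the opposite direction.

\begin{lemma}\label{colon}
Let $h_\nu\in\cO_{G_\nu}$ converge to a nonzero $h\in\cO_F$. Suppose that an ideal $\ef\subseteq\cO_F$ lifts to ideals $\ef_\nu\subseteq\cO_{G_\nu}$. Then $(h_\nu\cO_{G_\nu}:_{\cO_{G_\nu}}\ef_\nu)$ is controlled by $(h\cO_F:_{\cO_F}\ef)$.
\end{lemma}
\begin{proof}
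Let $g_1,\dots,g_s$ generate $\ef$, and choose $g_{i,\nu}\in\ef_\nu$ converging to $g_i$. Consider the maps
\[
\alpha_\nu\colon\cO_{G_\nu}^{s+1}\to\cO_{G_\nu}^s,\qquad(u,z_1,\dots,z_s)\mapsto(g_{i,\nu}u-h_\nu z_i)_i .
\]
As matrices over $T$, they converge to the analogous map $\alpha$ for $F$.

If $u\ef_\nu\subseteq h_\nu\cO_{G_\nu}$, then $(u,z)\in\ker\alpha_\nu$ with $z_i=ug_{i,\nu}/h_\nu$. The matrices of multiplication by $g_{i,\nu}/h_\nu$ converge. Hence $\ord(u,z)\ge\ord(u)-C$ for a constant $C$ independent of $u$ and of $\nu\gg0$. Apply Lemma \ref{sandwich}(i) and project to the first coordinate.
\end{proof}

\begin{lemma}\label{transport}
Let $E$ be a divisor over $\cO_F$ with $v_E(\tf)>0$, and let $\widehat V$ be the completion of $\cO_E$. For $\nu\gg0$ there are $K$-embeddings $\iota_\nu\colon L_{G_\nu}\to\Frac\widehat V$ such that $\iota_\nu(y)$ converges to the image of $y$ in $\widehat V$, and
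\[
v_E(\iota_\nu(u))\ge r\kappa_E\quad\text{for all $r\ge1$ and all }u\in W_r(G_\nu).
\]
\end{lemma}
\begin{proof}
Let $\eta\in\widehat V$ be the image of $y$. Since $v_E(\tf)>0$, we have $G_\nu(\eta)\to0$ and $G_\nu'(\eta)\to F'(\eta)\ne0$ in $\widehat V$. By Newton's lemma, for $\nu\gg0$ there are roots $\eta_\nu\in\widehat V$ of $G_\nu$ with $\eta_\nu\to\eta$ and $v_E(G_\nu'(\eta_\nu))=v_E(F')$. Define $\iota_\nu$ by $y\mapsto\eta_\nu$.

The valuation $v_E\circ\iota_\nu$ agrees with $v_E$ on $K$. It is therefore of the form $m\,v_{E_\nu}$, for a divisor $E_\nu$ over $\cO_{G_\nu}$ and an integer $m\ge1$. Applying \eqref{hurwitz} to $E$ and to $E_\nu$ gives $m(k_{E_\nu}+1)=k_E+1$, so $mk_{E_\nu}\le k_E$. Hence $m\kappa_{E_\nu}\ge\kappa_E$, and the assertion follows.
\end{proof}

\section{Plurigenera under small perturbations}

From now on $(R,\m)$ is a complete Noetherian local ring containing $\Q$, and $A=R/I$ is normal of dimension $d$. If $d\le1$, then $A$ and its perturbations of dimension $d$ and order at least two are regular, and our statements are trivial. So assume $d\ge2$.

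By the Cohen structure theorem, we may replace $R$ by
\[
S=\Bbbk[[x_1,\dots,x_d,y_1,\dots,y_c]],\qquad c\ge1,
\]
and all ideals by their preimages. Let $\n$ be the maximal ideal of $S$, and let $I^*$ be the initial ideal of $I$. After a linear change of coordinates, $x_1,\dots,x_d$ is a homogeneous system of parameters of $\Bbbk[x_1,\dots,y_c]/I^*$, and $y=y_1$ generates $\Frac A$ over $K$. The minimal polynomial $F$ of $y$ is irreducible and distinguished, say of degree $e$, and $A=\bO_F$.

To prove that a suitable $N$ exists, it is enough to consider an arbitrary sequence of ideals $J_\nu$ with
\[
J_\nu\equiv I\bmod\n^\nu,\qquad\dim S/J_\nu=d,
\]
and to prove the desired conclusion for $B_\nu=S/J_\nu$ when $\nu\gg0$. We fix such a sequence. The next proposition places us in the setting of Section \ref{forms}. Strong approximation is used in a similar way in \cite{NNQ}.

\begin{proposition}\label{model}
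For $\nu\gg0$ the following hold.
\begin{itemize}
\item[(i)] $B_\nu$ is a domain, finite over $T$, with fraction field $L_{G_\nu}$. Here the $G_\nu$ are irreducible distinguished polynomials of degree $e$ converging to $F$.
\item[(ii)] If $a_\nu\to a$ in $S$, then the image of $a_\nu$ in $L_{G_\nu}$ converges to the image of $a$ in $L_F$.
\item[(iii)] $B_\nu$ has the same Hilbert function as $A$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $b_1,\dots,b_s$ be the monomials in $y_1,\dots,y_c$ of degree at most $\rho$. We choose $\rho\ge e$ so large that
\begin{equation}\label{division}
\Bbbk[x_1,\dots,y_c]=I^*+\textstyle\sum_i\Bbbk[x_1,\dots,x_d]\,b_i .
\end{equation}
For $\nu\ge\rho+2$, Nakayama's lemma gives $\n^{\rho+1}\subseteq J_\nu+\tf S$, and the $b_i$ generate $B_\nu$ over $T$. Since $I\subseteq J_\nu+\n^\nu$, every $f\in I$ can be written in $B_\nu$ as $\sum\epsilon_{i,\nu}b_i$, with $\epsilon_{i,\nu}\in T$ tending to $0$. In particular, $M=\ker(T^s\to A)$ lifts to $M_\nu=\ker(T^s\to B_\nu)$.

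Choose $0\ne\delta\in T$ and polynomials $p_i\in T[y]$ of degree less than $e$ such that $\delta b_i=p_i(y)$ in $A$. In $B_\nu$ we then have $\delta b_i-p_i(y)=\sum_j\epsilon_{ij,\nu}b_j$ with $\epsilon_{ij,\nu}\to0$. By Cramer's rule,
\begin{equation}\label{cramer}
\delta_\nu b_i=p_{i,\nu}(y)\ \text{ in }B_\nu,\qquad\delta_\nu\to\delta^s,\qquad p_{i,\nu}\to\delta^{s-1}p_i ,
\end{equation}
where $\delta_\nu\in T$ and $\deg p_{i,\nu}<e$.

Since $\dim B_\nu=d$, the ring $B_\nu\otimes_TK$ is nonzero. By \eqref{cramer} it equals $K[y]/(G_\nu)$ for a monic polynomial $G_\nu$ of positive degree, which lies in $T[y]$ because $y$ is integral. Take $b_i=y^e$ in \eqref{cramer}. We find that $G_\nu$ divides $H_\nu=\delta_\nu y^e-p_{i,\nu}$, and that $H_\nu\to\delta^sF$.

Suppose that, for infinitely many $\nu$, the polynomial $H_\nu$ has a monic factor in $T[y]$ of a fixed degree $j$ with $0<j<e$. Then the equations expressing that $\delta^sF$ has such a factor are solvable modulo every power of $\tf$. A system of polynomial equations over a complete local ring with this property has a solution \cite{PP}. This contradicts the irreducibility of $F$. So for $\nu\gg0$ the polynomial $G_\nu$ is irreducible of degree $e$ and $H_\nu=\delta_\nu G_\nu$. Hence $G_\nu\to F$, and in particular $G_\nu$ is distinguished.

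Let $\alpha_\nu\colon T^s\to T^e$ be the matrix with columns $p_{i,\nu}$. Its kernel is the kernel of $T^s\to B_\nu\otimes_TK$, so it contains $M_\nu$. The limit of the $\alpha_\nu$ has kernel $M$. By Lemma \ref{sandwich}, $M_\nu=\ker\alpha_\nu$ for $\nu\gg0$, and $M_\nu$ is controlled by $M$. Thus $B_\nu$ embeds in $L_{G_\nu}$, which proves (i).

For (ii), write $a\equiv\sum t_ib_i\bmod I$ with $t_i\in T$. In $B_\nu$ we have $a_\nu=\sum t_{i,\nu}b_i$ with $t_{i,\nu}\to t_i$. Now use \eqref{cramer}.

For (iii), choose $f_1,\dots,f_m\in I$ whose initial forms generate $I^*$. For $\nu\gg0$ there are $f_{j,\nu}\in J_\nu$ with the same initial forms, so $I^*\subseteq J_\nu^*$. Conversely, let $g\in J_\nu$ have order $l$. By \eqref{division} and successive approximation,
\[
g=\sum a_jf_{j,\nu}+\sum t_ib_i ,
\]
where $a_j\in S$, $t_i\in T$, and every summand has order at least $l$. The vector $(t_i)$ lies in $M_\nu$ and has order at least $l-\rho$. Take $\nu$ so large that the integer $n_\nu$ in the control of $M_\nu$ exceeds $\rho$. Then $(t_i)$ is congruent modulo $\tf^{l+1}$ to a vector in $M$. Hence $g\in I+\n^{l+1}$, and the initial form of $g$ lies in $I^*$.
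\end{proof}

\begin{proposition}\label{normal}
For $\nu\gg0$ the ring $B_\nu$ is normal. For every $r\ge1$, the sequence $C_r(G_\nu)$ is controlled by $C_r(F)$.
\end{proposition}
\begin{proof}
By \eqref{normalization},
\[
F'A=(F'\cO_F:_{\cO_F}W_1(F)),\qquad G_\nu'\bO_{G_\nu}=(G_\nu'\cO_{G_\nu}:_{\cO_{G_\nu}}W_1(G_\nu)).
\]
By Theorem \ref{extension} and Lemma \ref{colon}, the modules $G_\nu'\bO_{G_\nu}$ are controlled by $F'A$. By Proposition \ref{model}(ii), $F'A$ lifts to their submodules $G_\nu'B_\nu$. Lemma \ref{sandwich}(ii) now gives $B_\nu=\bO_{G_\nu}$ for $\nu\gg0$.

Let $\df\subseteq A$ be the zeroth Fitting ideal of $\Omega_{A/T}$. It is generated by the determinants $\det(\partial f_i/\partial y_j)$ with $f_1,\dots,f_c\in I$. So it lifts to the corresponding ideals $\df_\nu\subseteq B_\nu$. At a height one prime $E$ of $A$ we have $v_E(\df)=k_E$. Hence $u\in C_r(F)$ if and only if $u\df^r\subseteq(F')^rA$. By \eqref{normalization}, this means that
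\[
C_r(F)=\bigl((F')^r\cO_F:_{\cO_F}\df^rW_1(F)\bigr).
\]
The same formula holds for the normal rings $B_\nu$. Since $\df^rW_1(F)$ lifts to $\df_\nu^rW_1(G_\nu)$, Lemma \ref{colon} applies.
\end{proof}

\begin{theorem}\label{semicontinuity}
Let $R/I$ be normal and let $r\ge1$. There is $N$ such that, whenever $J\equiv I\bmod\m^N$ and $\dim R/J=\dim R/I$, the ring $R/J$ is normal with the same Hilbert function as $R/I$, and
\[
\dim Q_r(R/J)\le\dim Q_r(R/I),\qquad\gamma_r(R/J)\le\gamma_r(R/I).
\]
\end{theorem}
\begin{proof}
The first assertions are in Propositions \ref{model} and \ref{normal}. By Theorem \ref{extension}, Proposition \ref{normal} and Lemma \ref{sandwich}(ii), for $\nu\gg0$ we have
\begin{equation}\label{chain}
W_r(F)^*\subseteq W_r(G_\nu)^*\subseteq C_r(G_\nu)^*\subseteq C_r(F)^*.
\end{equation}
Thus a graded module associated with $Q_r(B_\nu)$ is a subquotient of one associated with $Q_r(A)$. Both inequalities follow.
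\end{proof}

To treat terminal singularities we use pairs. Let $\af$ be a nonzero ideal of $A$ and let $t\ge0$ be rational. We call $(A,\af^t)$ \emph{canonical} if, for some $r$ with $rt\in\mathbb Z$, the module $\omega_A^{[r]}$ has a generator whose order along every divisor $E$ over $A$ is at least $rt\,v_E(\af)$. For $t>0$ this forces $\af$ to have height at least two.

\begin{theorem}\label{stability}
Suppose that $R/I$ has rational (respectively canonical, terminal) singularities. There is $N$ such that $R/J$ has rational (respectively canonical, terminal) singularities whenever $J\equiv I\bmod\m^N$ and $\dim R/J=\dim R/I$.

If $\af\subseteq R$ is an ideal such that $(R/I,\af^t)$ is canonical, then $N$ can be chosen so that $(R/J,\af_1^t)$ is canonical for every such $J$ and every ideal $\af_1$ with $\af\subseteq\af_1+\m^N$.
\end{theorem}
\begin{proof}
Suppose that $A$ is rational. Then $A$ is free of rank $e$ over $T$. For $\nu\gg0$ the $T$-module $B_\nu$ has rank $e$, and it is generated by $e$ elements because $B_\nu/\tf B_\nu=A/\tf A$. So it is free, and $B_\nu$ is Cohen--Macaulay. By Theorem \ref{semicontinuity}, $Q_1(B_\nu)=0$. Hence $B_\nu$ is rational.

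Next suppose that $(A,\af^t)$ is canonical, and let $\af_\nu\subseteq S$ be ideals such that $\af A$ lifts to $\af_\nu B_\nu$. By Proposition \ref{model}(ii), this holds if $\af\subseteq\af_\nu+\n^{\nu-1}$. For a suitable $r$ we have $C_r(F)=A\sigma$ with $\sigma\in W_r(F,\af^{rt}A)$. By Theorem \ref{extension}, $\sigma$ is a limit of elements $\sigma_\nu\in W_r(G_\nu,\af_\nu^{rt}B_\nu)$. Then $C_r(F)$ lifts to $B_\nu\sigma_\nu\subseteq C_r(G_\nu)$. By Proposition \ref{normal} and Lemma \ref{sandwich}(ii),
\[
C_r(G_\nu)=B_\nu\sigma_\nu\quad\text{for }\nu\gg0 .
\]
So $\omega_{B_\nu}^{[r]}$ is free and $(B_\nu,\af_\nu^t)$ is canonical. Taking $t=0$ gives the statement for canonical singularities.

Finally, suppose that $A$ is terminal. Let $\jf$ and $\jf_\nu$ be generated by the $c\times c$ minors of the Jacobian matrices of $I$ and $J_\nu$, taken with respect to all the variables. By the Jacobian criterion \cite[\S30]{Matsumura}, these ideals define the singular loci of $A$ and $B_\nu$. Also $\jf A$ lifts to $\jf_\nu B_\nu$.

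On a log resolution of $\jf A$, the finitely many divisors with $v_E(\jf)>0$ are exceptional. Hence $(A,\jf^t)$ is canonical for some $t>0$, and therefore so is $(B_\nu,\jf_\nu^t)$ for $\nu\gg0$. A generator of $\omega_{B_\nu}^{[r]}$ thus vanishes along every divisor centred in the singular locus. It vanishes along the other exceptional divisors because regular rings are terminal.
\end{proof}

In the case of finite length, the chain \eqref{chain} collapses at both ends.

\begin{theorem}\label{isomorphism}
Let $R/I$ be normal, and suppose that $Q_r(R/I)$ has finite length. There is $N$ such that $Q_r(R/J)\cong Q_r(R/I)$ as $R$-modules whenever $J\equiv I\bmod\m^N$ and $\dim R/J=\dim R/I$.
\end{theorem}
\begin{proof}
Write $W,C$ for $W_r(F),C_r(F)$, and $W_\nu,C_\nu$ for $W_r(G_\nu),C_r(G_\nu)$. Fix a resolution $Y$ of $A$, and let $E_1,\dots,E_m$ be the divisors on $Y$ lying over the closed point. A power of $\tf$ multiplies $C$ into $W$, and $v_E(\tf)=0$ for the other divisors $E$ on $Y$. Hence
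\begin{equation}\label{cut}
W=C\cap U,\qquad U=\{u\in T^e:v_{E_i}(u)\ge r\kappa_{E_i}\text{ for }1\le i\le m\}.
\end{equation}
The submodule $U$ contains a power of $\tf$ times $T^e$.

Apply Lemma \ref{transport} to each $E_i$, with roots $\eta_\nu\to\eta$. A polynomial $u\in T^e$ satisfies $v_{E_i}(u(\eta_\nu)-u(\eta))\ge v_{E_i}(\eta_\nu-\eta)$. It follows that $W_\nu\subseteq U$ for $\nu\gg0$. Since $C_\nu$ is controlled by $C$, we deduce from \eqref{cut} that $W_\nu$ is controlled by $W$. Also $W$ lifts to $W_\nu$. So for each $n$ and all $\nu\gg0$,
\begin{equation}\label{Wequal}
W_\nu^*=W^*,\qquad W_\nu+\tf^nT^e=W+\tf^nT^e .
\end{equation}

By Theorem \ref{semicontinuity}, $C_\nu/W_\nu$ has finite length. The modules $C$ and $C_\nu$ are defined by conditions at height one primes, and $d\ge2$. Therefore
\[
C/W=H^0_\tf(T^e/W),\qquad C_\nu/W_\nu=H^0_\tf(T^e/W_\nu).
\]
We now use the case $p=0$ of \cite[Theorem A]{Duarte2}. It says that, in any Noetherian local ring, a sufficiently small perturbation of an ideal with the same Hilbert function preserves $H^0$ of the quotient. By \eqref{Wequal}, it applies to the ideals $0\oplus W$ and $0\oplus W_\nu$ of the idealization $T\ltimes T^e$. Hence $C/W$ and $C_\nu/W_\nu$ have the same length for $\nu\gg0$.

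By \eqref{chain}, this gives $C_\nu^*=C^*$. We have $C_\nu\subseteq C+\tf^nT^e$ for $\nu\gg0$, so a comparison of lengths yields
\begin{equation}\label{Cequal}
C_\nu+\tf^nT^e=C+\tf^nT^e\quad\text{for each $n$ and all }\nu\gg0 .
\end{equation}
In particular, $C$ lifts to $C_\nu$.

Fix $n$ such that $C^*$ and $W^*$ agree in degrees at least $n$. Then $C\cap\tf^nT^e\subseteq W$ and $C_\nu\cap\tf^nT^e\subseteq W_\nu$. So \eqref{Wequal} and \eqref{Cequal} give a $T$-linear isomorphism
\[
C/W\cong(C+\tf^nT^e)/(W+\tf^nT^e)\cong C_\nu/W_\nu .
\]
Let $u$ be one of finitely many $T$-generators of $C$, and choose $u_\nu\in C_\nu$ converging to $u$. Then $y_ju_\nu\to y_ju$ for each $j$. For $\nu\gg0$ the isomorphism therefore commutes with every $y_j$. As both modules have finite length, it is $S$-linear.
\end{proof}

\begin{corollary}\label{higher}
Suppose that $R/I$ is normal and has rational singularities on its punctured spectrum. There is $N$ such that, whenever $J\equiv I\bmod\m^N$ and $\dim R/J=\dim R/I$, the ring $R/J$ has the same properties and
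\[
H^i(Y_J,\cO_{Y_J})\cong H^i(Y_I,\cO_{Y_I})\quad\text{for all }i>0 ,
\]
where $Y_I$ and $Y_J$ are resolutions of $R/I$ and $R/J$.
\end{corollary}
\begin{proof}
The ring $A$ is generalized Cohen--Macaulay, and $Q_1(A)$ has finite length. Let $B=R/J$. By Theorem \ref{semicontinuity}, $B$ has the Hilbert function of $A$. So \cite[Theorem A]{Duarte2} gives $H^i_\m(B)\cong H^i_\m(A)$ for $i<d$ when $N$ is large. By Theorem \ref{isomorphism}, $Q_1(B)\cong Q_1(A)$. Kempf's criterion shows that $B$ is rational on its punctured spectrum.

Let $Y=Y_I$. By duality, $H^i_\m(\mathbf R\Gamma(Y,\cO_Y))$ is the Matlis dual of $H^{d-i}(Y,\omega_Y)$, which vanishes for $i<d$. The cone of $A\to\mathbf R\Gamma(Y,\cO_Y)$ has finite length cohomology. The long exact sequence of local cohomology therefore gives
\[
H^i(Y,\cO_Y)\cong H^{i+1}_\m(A)\quad(0<i<d-1),\qquad H^{d-1}(Y,\cO_Y)\cong Q_1(A)^\vee ,
\]
where $(-)^\vee$ is Matlis duality. The cohomology in degrees $i\ge d$ is zero. The same formulas hold for $B$.
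\end{proof}

So far $N$ depends on $r$. To remove this dependence we use the fact that $\bigoplus_{r\ge0}H^0(Y,\omega_Y^{\otimes r})$ is a finitely generated $A$-algebra. This is due to \cite{BCHM} for varieties and to \cite{LM} in our setting.

\begin{theorem}\label{all}
Suppose that $R/I$ is normal, that $\omega_{R/I}^{[q]}$ is free, and that $R/I$ is canonical on its punctured spectrum. There is $N$ such that, whenever $J\equiv I\bmod\m^N$ and $\dim R/J=\dim R/I$, the ring $R/J$ has the same properties and $\gamma_{jq}(R/J)=\gamma_{jq}(R/I)$ for all $j\ge1$.
\end{theorem}
\begin{proof}
Each $Q_{jq}(A)$ has finite length. Write $C_q(F)=A\sigma$. By \eqref{Cequal}, $\sigma$ is a limit of elements $\sigma_\nu\in C_q(G_\nu)$. By Lemma \ref{sandwich}(ii), $C_q(G_\nu)=B_\nu\sigma_\nu$ for $\nu\gg0$. Since $Q_q(B_\nu)$ has finite length, $B_\nu$ has the stated properties.

Define ideals $\qf_j\supseteq I$ and $\qf_{j,\nu}\supseteq J_\nu$ of $S$ by
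\[
W_{jq}(F)=\qf_j\,\sigma^j,\qquad W_{jq}(G_\nu)=\qf_{j,\nu}\,\sigma_\nu^j .
\]
These are decreasing multiplicative filtrations, and
\[
Q_{jq}(A)\cong S/\qf_j,\qquad Q_{jq}(B_\nu)\cong S/\qf_{j,\nu}.
\]
Put $v_i=v_{E_i}$ and $c_i=q\kappa_{E_i}-v_i(\sigma)$, with $E_i$ as in \eqref{cut}. We keep only the indices $i$ with $c_i>0$. Then
\[
\qf_j=\{a\in S:v_i(a)\ge jc_i\text{ for all }i\}.
\]

The algebra $\bigoplus_j\qf_jA$ is generated in degrees at most some $j_0$. Put $\Ff_0=S$, and let $\Ff_j$ be the sum of the products $\qf_{j_1}\cdots\qf_{j_s}$ with $1\le j_l\le j_0$ and $\sum j_l=j$. The $\Ff_j$ form a decreasing multiplicative filtration by ideals of finite colength. The algebra $\bigoplus\Ff_j$ is Noetherian, and $\qf_j=\Ff_j+I$.

\medskip
\emph{Claim:} For $\nu\gg0$, the following are equivalent for all $j\ge0$ and all $a\in\Ff_j$:
\[
\text{(a) }a\in\qf_{j+1};\qquad\text{(b) }a\in\Ff_{j+1}+J_\nu;\qquad\text{(c) }a\in\qf_{j+1,\nu}.
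\]

(a)$\Rightarrow$(b). Choose homogeneous generators $f_l\in I\cap\Ff_{d_l}$ of the ideal $\bigoplus(I\cap\Ff_j)$ of $\bigoplus\Ff_j$. For $\nu\gg0$ each $f_l$ lies in $J_\nu+\Ff_{d_l+1}$. Hence $I\cap\Ff_j\subseteq J_\nu+\Ff_{j+1}$ for all $j$. Condition (a) says that $a\in\Ff_{j+1}+(I\cap\Ff_j)$, so (b) follows.

(b)$\Rightarrow$(c). Compare annihilators in Theorem \ref{isomorphism}. For $\nu\gg0$ this gives $\qf_{j,\nu}=\qf_j$ for all $j\le j_0$. Hence $\Ff_j\subseteq\qf_{j,\nu}$ for all $j$.

(c)$\Rightarrow$(a). Fix $i$, and put $v=v_i$. Apply Lemma \ref{transport} to $E_i$. We obtain local $T$-algebra maps $\iota\colon S\to A\to\widehat V$ and $\iota_\nu\colon S\to B_\nu\to\widehat V$. By \eqref{cramer}, $\iota_\nu(y_l)\to\iota(y_l)$ for each $l$. So for $\nu\gg0$,
\[
v(\iota_\nu(h)-\iota(h))\ge(j_0+1)c_i\quad\text{for all }h\in S .
\]
Expanding the products that define $\Ff_j$, we get
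\begin{equation}\label{close}
v(\iota_\nu(a)-\iota(a))\ge(j+1)c_i\quad\text{for all }j\ge0\text{ and }a\in\Ff_j .
\end{equation}
For $\nu\gg0$ we also have $v(\iota_\nu(\sigma_\nu))=v(\sigma)$. If (c) holds, then $a\sigma_\nu^{j+1}\in W_{(j+1)q}(G_\nu)$, and Lemma \ref{transport} gives $v(\iota_\nu(a))\ge(j+1)c_i$. By \eqref{close}, $v(\iota(a))\ge(j+1)c_i$. This holds for all $i$, which is (a). The claim is proved.

\medskip
The equivalence of (b) and (c) gives $\qf_{j,\nu}=\Ff_j+J_\nu$ by induction on $j$. So $\Ff_j$ maps onto both $\qf_j/\qf_{j+1}$ and $\qf_{j,\nu}/\qf_{j+1,\nu}$. By the claim, the two maps have the same kernel. Thus
\[
\bigoplus_{j\ge0}\qf_j/\qf_{j+1}\cong\bigoplus_{j\ge0}\qf_{j,\nu}/\qf_{j+1,\nu}
\]
as graded rings. In particular $\ell(S/\qf_j)=\ell(S/\qf_{j,\nu})$ for all $j$.
\end{proof}

\begin{remark}\label{intrinsic}
The ambient ring $R$ is inessential. Let $A=S/I$ be as above, and let $B$ be a complete Noetherian local ring with $B/\m_B^N\cong A/\m_A^N$, where $N\ge2$. Since $\Bbbk$ is formally smooth over $\Q$, the map $S\to B/\m_B^N$ lifts to a surjection $S\to B$. Its kernel is congruent to $I$ modulo $\n^N$. So, for $N$ large, our theorems apply to every such $B$ of dimension $d$. They also apply to local rings of algebraic varieties and of complex spaces, by passing to completions.
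\end{remark}

We close with two examples showing the limits of these results. The first shows that Theorem \ref{isomorphism} needs finite length, and that the implications in Theorem \ref{stability} cannot be reversed.

\begin{example}
Let $R=\mathbb C[[x,y,z,t]]$ and $I=(x^3+y^3+z^3)$. Then $R/I$ is normal and $Q_1(R/I)\cong\mathbb C[[t]]$. The perturbation $J_N=(x^3+y^3+z^3+t^N)$ defines an isolated weighted homogeneous singularity whose weights have sum $1+1/N>1$. It is therefore rational, and $Q_1(R/J_N)=0$ for every $N$.
\end{example}

The second example is built from the classical deformation of the cone over the rational normal quartic, by the base change used in \cite[Theorem 2.4]{DS}.

\begin{example}\label{klt}
Let $R=\mathbb C[[x_0,\dots,x_4,t]]$, and let $J_N$ be generated by the $2\times2$ minors of
\[
\begin{pmatrix}x_0&x_1&x_2&x_3\\ x_1&x_2+t^N&x_3&x_4\end{pmatrix}.
\]
Let $I$ be the ideal obtained by omitting $t^N$. Then $R/I$ is a power series ring over a cyclic quotient singularity, so it is log terminal. Also $J_N\equiv I\bmod\m^N$, and both rings have dimension three.

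The ring $R/J_1$ is the completed cone over $\mathbb P^1\times\mathbb P^1$ embedded by $\cO(1,2)$, which is not $\Q$-Gorenstein. The ring $R/J_N$ is a finite cover of it whose ramification divisor $(N-1)\dv(t)$ is principal. Hence $R/J_N$ is not $\Q$-Gorenstein either, and so it is not log terminal for any $N$. By Theorem \ref{stability}, it does have rational singularities for $N\gg0$.
\end{example}

\end{document}
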